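\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\pt}{{\mathbb{P}^3}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tp}{{\rm T}\mathbb{P}^3}
\newcommand{\sD}{{\mathscr{D}}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\inext}{{\mathcal E}{\it xt}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Distributions of degree 2 and 3-regular curves]{Codimension one distributions of degree $2$ and $3$-regular space curves}
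\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer-free proof of the Galeano--Jardim--Muniz classification of codimension one distributions of degree $2$ on $\mathbb{P}^3$. It begins by showing that the singular scheme of a distribution of degree $d$ lies on no surface of degree $d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{codimension one distribution} $\sD$ of degree $d$ on the complex projective space $\pt$ is defined by a $1$-form $\omega=\sum_{i=0}^3A_i\,dx_i$ whose coefficients are coprime forms of degree $d+1$ with $\sum x_iA_i=0$. Contraction with $\omega$ gives an exact sequence
\begin{equation}\label{seq:dist}
\sD~:~0\lra T_\sD\lra\tp\stackrel{\omega}{\lra}\sI_Z(d+2)\lra0 .
\end{equation}
The \emph{tangent sheaf} $T_\sD$ is reflexive of rank $2$, with $c_1(T_\sD)=2-d$. The \emph{singular scheme} $Z=\sing(\sD)$ has dimension at most $1$. Removing its isolated and embedded points leaves a curve, possibly empty, denoted by $\sing_1(\sD)$.

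Integrable distributions were classified by Jouanolou \cite{Jou} for $d\le1$ and by Cerveau and Lins Neto \cite{CLN} for $d=2$. Calvo-Andrade, Corr\^ea and Jardim \cite{CCJ} proposed to classify arbitrary distributions by the invariants of $T_\sD$. They settled $d\le 1$ and part of the case $d=2$, which Galeano, Jardim and Muniz \cite{GJM} completed. Our purpose is to give a simpler proof of their result.

\begin{mthm}[\cite{GJM}]
Let $\sD$ be a codimension one distribution of degree $2$ on $\pt$.
\begin{enumerate}
\item If $T_\sD$ is not a sum of line bundles, then it is $\mu$-semistable, and it is $\mu$-stable unless $(c_2(T_\sD),c_3(T_\sD))=(1,2)$ or $(2,4)$.
\item The Chern classes and the spectrum of $T_\sD$ are those of a row of Table \ref{table}, and every row occurs.
\item The curve $\sing_1(\sD)$ lies in a unique irreducible component of the Hilbert scheme, whose general point is described in the last column.
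\item No quadric surface contains $\sing(\sD)$.
\end{enumerate}
\end{mthm}

\begin{table}[t]\centering
\begin{tabular}{|c|c|c|c|}\hline
$c_2(T_\sD)$&$c_3(T_\sD)$&Spectrum&$\sing_1(\sD)$\\\hline\hline
6&20&$\{-3,-2,-2,-1,-1,-1\}$&empty\\\hline
5&14&$\{-2,-2,-1,-1,-1\}$&line\\\hline
4&10&$\{-2,-1,-1,-1\}$&conic\\
4&8&$\{-1,-1,-1,-1\}$&two skew lines\\
4&6&$\{-1,-1,-1,0\}$&double line of genus $-2$\\\hline
3&8&$\{-2,-1,-1\}$&plane cubic\\
3&6&$\{-1,-1,-1\}$&twisted cubic\\
3&4&$\{-1,-1,0\}$&conic $\sqcup$ line\\
3&2&$\{-1,0,0\}$&three skew lines\\
3&0&$\{0,0,0\}$&double line of genus $-2$ $\sqcup$ line\\\hline
2&4&$\{-1,-1\}$&elliptic quartic\\
2&2&$\{-1,0\}$&rational quartic\\
2&0&$\{0,0\}$&twisted cubic $\sqcup$ line\\\hline
1&2&$\{-1\}$&quintic of genus $2$\\
1&0&$\{0\}$&elliptic quintic\\\hline
0&0&split, $\OO\oplus\OO$&ACM, degree $6$, genus $3$\\\hline
$-1$&0&split, $\OO(1)\oplus\OO(-1)$&ACM, degree $7$, genus $5$\\\hline
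\end{tabular}
\medskip
\caption{Distributions of degree $2$; ACM means arithmetically Cohen--Macaulay. The first spectrum is the one found in \cite[Section 9]{GJM}; an entry $-2$ is missing from it in Table 1 of the arXiv version of that paper.}
\label{table}
\end{table}

The proof in \cite{GJM} treats the Chern classes one at a time. It draws on the classification of curves of degree at most $4$, on Chang's cohomology tables for reflexive sheaves, on the work of Gruson and Skiti on instantons of charge $3$, on foliations by curves, and on Macaulay2. Item (4) is obtained last, by inspecting the spectra. Later papers \cite{Ba,GC} carry these methods to higher degree, but we know of no other proof of the theorem.

We argue in the opposite order, using three tools. The first is a direct proof of item (4), valid in every degree: a Chern class vanishes on the blow-up of $Z$, and this prevents $Z$ from lying on a surface of degree $d$ (Theorem \ref{thm:nosurface}). This answers a question asked in \cite{CJM} and \cite{GJM} and recorded as open in \cite{Mu}; the case $\dim Z=0$ is in \cite{CJM}. The identity we use is a relation among the degrees of the Gauss map, of the kind found by Fassarella and Pereira \cite{FP} for foliations.

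The second tool is a duality between $T_\sD$ and $C=\sing_1(\sD)$ (Lemma \ref{lem:duality}), which extends \cite[Lemma 1]{GJM} to negative twists. For $\mu$-semistable $T_\sD$, it turns item (4) into the statement that $C$ is $3$-regular, and it computes the spectrum from the numbers of planes and quadrics through $C$. The first three columns of Table \ref{table} follow at once.

The third tool is a converse: every $3$-regular curve which is a local complete intersection is $\sing_1(\sD)$ for some $\sD$ (Proposition \ref{prop:existence}). This one construction realizes all fifteen nonsplit rows. It combines the description of $1$-forms as linear syzygies, due to Corr\^ea, Jardim and Muniz \cite{CJM}, with the observation that linear syzygies force linear fibres, see Hulek, Katz and Schreyer \cite{HKS} and Vermeire \cite{Ve}.

These tools are set up in Sections \ref{sect:pre} and \ref{sect:basics}. Items (1), (2) and (3) are proved in Sections \ref{sect:stab}, \ref{sect:table} and \ref{sect:hilb}. We assume no earlier result on distributions, and no classification of curves or sheaves. The general facts we need are stated where they are used.

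\section{Preliminaries and notation}\label{sect:pre}

We abbreviate $\OO=\OO_\pt$ and $\Omega^j=\Omega^j_\pt$.

\subsection{Rank 2 reflexive sheaves and their spectra}

Let $F$ be a rank $2$ reflexive sheaf on $\pt$ with Chern classes $c_1=0$, $c_2$, $c_3$. We use the following facts from \cite[Sections 1--3, Theorems 4.1 and 7.1]{H2}. First, $F^*\simeq F$, $\inext^2(F,\OO)=0$, and
\begin{equation}\label{eq:rr}
\chi(F(p))=2\binom{p+3}{3}-(p+2)c_2+\frac{c_3}{2}.
\end{equation}
The sheaf $F$ is $\mu$-stable if and only if $H^0(F)=0$, and $\mu$-semistable if and only if $H^0(F(-1))=0$.

Suppose that $F$ is $\mu$-semistable. Then the zero scheme $Y$ of a nonzero section of $F$ is empty or of pure dimension $1$, and
\begin{equation}\label{seq:serre}
0\lra\OO\lra F\lra\sI_Y\lra0,\qquad c_2=\deg Y,\quad c_3=4c_2-2\chi(\OO_Y).
\end{equation}
Moreover, $F$ has a \emph{spectrum}, a multiset of $c_2$ integers $k_i$, which satisfies
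\begin{equation}\label{eq:spectrum}
h^1(F(-2))=\sum_i\max(0,k_i),\qquad h^2(F(-j))=\sum_i\max(0,j-2-k_i)\quad(j\le3).
\end{equation}

\subsection{Curves in \texorpdfstring{$\pt$}{P3}}\label{subsect:curves}

A \emph{curve} is a closed subscheme $C\subset\pt$ which is empty or of pure dimension $1$. We write
\[
e=\deg C,\qquad g=1-\chi(\OO_C),\qquad s=h^0(\sI_C(2)).
\]
The empty curve has $(e,g)=(0,1)$ and counts as a plane curve.

A reduced curve of degree $2$ is a conic or a pair of skew lines. A nonreduced one is a \emph{double line}: $\sI_\ell^2\subset\sI_C\subset\sI_\ell$ for a line $\ell$. Double lines of genus $g$ on $\ell$ correspond to the line bundle quotients $\sI_\ell/\sI_C\simeq\OO_\ell(-1-g)$ of $\sI_\ell/\sI_\ell^2=\OO_\ell(-1)^{\oplus2}$. Hence they exist for all $g\le0$ and are local complete intersections. Since $\sI_C/\sI_\ell^2\simeq\OO_\ell(g-1)$, we have
\begin{equation}\label{eq:double}
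H^0(\sI_C(2))=H^0(\sI_\ell^2(2))\qquad\text{if }g\le-2 .
\end{equation}

A curve $C$ is \emph{$3$-regular} if $\sI_C$ is $3$-regular in the sense of Castelnuovo and Mumford, that is, if $H^1(\sI_C(2))=0$ and $H^2(\sI_C(1))=H^1(\OO_C(1))=0$. Recall that an $m$-regular sheaf is $(m+1)$-regular and that its $m$-th twist is globally generated \cite[Lecture 14]{Mum}.

\begin{lemma}\label{lem:regular}
A $3$-regular curve $C$ has $s=9-2e+g$ and $e\le6$. Every curve $C'\subset C$ satisfies
\[
h^0(\sI_{C'}(2))\le h^0(\sI_{C'}(1))+6-\deg C'.
\]
\end{lemma}

\begin{proof}
Regularity gives $s=\chi(\sI_C(2))=9-2e+g$. For a general plane $H$ there is an exact sequence
\[
0\lra\sI_{C'}(1)\lra\sI_{C'}(2)\lra\sI_{C'\cap H/H}(2)\lra0 .
\]
Taking $C'=C$, we see that $C\cap H$ imposes independent conditions on conics, so $e\le6$. Its subscheme $C'\cap H$ then also imposes independent conditions, which gives the inequality.
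\end{proof}

\subsection{Codimension one distributions of degree 2}

When a distribution $\sD$ of degree $2$ is given, we write $F=T_\sD$, $c_i=c_i(F)$ and $C=\sing_1(\sD)$. The kernel of $\OO_Z\to\OO_C$ has finite length, so $\inext^1(\sI_Z(4),\OO)=\inext^2(\OO_C,\OO(-4))=\omega_C$. Thus the dual of \eqref{seq:dist} breaks into exact sequences
\begin{equation}\label{seq:dual}
0\lra\OO(-4)\lra\Omega^1\lra G\lra0,\qquad 0\lra G\lra F\lra\omega_C\lra0 .
\end{equation}
For $j=1,2$ we have $\chi(\Omega^1(-j))=0$, so \eqref{seq:dual} and Serre duality give $\chi(F(-j))=\chi(\sI_C(j))$. Comparing with \eqref{eq:rr}, we recover the formulas of \cite[Theorem 3.1]{CCJ}:
\begin{equation}\label{eq:chern}
c_2=6-e,\qquad c_3=2(9-2e+g).
\end{equation}

\begin{lemma}\label{lem:duality}
For every distribution of degree $2$,
\begin{enumerate}
\item $h^2(F(-j))=h^0(\sI_C(j))$ for all $j\le2$;
\item $h^1(\sI_C(2))=h^1(F(-2))=h^0(\sI_Z(2))$;
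\item $h^1(\OO_C(1))\le h^0(F(-1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\le2$. Then $H^0(\tp(j-4))=H^1(\tp(j-4))=0$, so the first sequence in \eqref{seq:dual} gives
\[
\Ext^1(G,\OO(j-4))=H^0(\OO(j)),\qquad \Ext^2(G,\OO(j-4))=H^2(\tp(j-4)).
\]
As $C$ is Cohen--Macaulay, $\inext^i(\omega_C,\OO(-4))$ is $\OO_C$ for $i=2$ and zero otherwise. Hence $\Ext^i(\omega_C,\OO(j-4))=H^{i-2}(\OO_C(j))$. Applying $\Hom(\,\cdot\,,\OO(j-4))$ to the second sequence in \eqref{seq:dual} and using Serre duality for $F$, we obtain the exact sequence
\begin{multline*}
0\lra H^2(F(-j))^*\lra H^0(\OO(j))\stackrel{\rho}{\lra}H^0(\OO_C(j))\lra H^1(F(-j))^*\\
\lra H^2(\tp(j-4))\lra H^1(\OO_C(j))\lra H^0(F(-j))^* .
\end{multline*}
The map $\rho$ is induced by the connecting maps of sheaves
\[
\OO\lra\inext^1(G,\OO(-4))\lra\inext^2(\omega_C,\OO(-4))=\OO_C .
\]
Both are onto, since $\inext^1(\Omega^1,\OO)=\inext^2(F,\OO)=0$. So $\rho$ is the restriction map, up to a unit of $\OO_C$. Its kernel is therefore $H^0(\sI_C(j))$, and its cokernel is isomorphic to $H^1(\sI_C(j))$.

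Since $H^2(\tp(j-4))=0$ for $j=1,2$, this proves (1), (3) and the first equality in (2). The second equality follows from \eqref{seq:dist} twisted by $\OO(-2)$.
\end{proof}

\section{Basic constructions}\label{sect:basics}

\subsection{Blowing up the singular scheme}

In the next statement the degree is arbitrary.

\begin{theorem}\label{thm:nosurface}
If $Z$ is the singular scheme of a codimension one distribution of degree $d\ge1$ on $\pt$, then $H^0(\sI_Z(d))=0$.
\end{theorem}

\begin{proof}
Let $\pi\colon X\to\pt$ be the blow-up of $\sI_Z$. It is an integral projective threefold, and $\sI_Z\cdot\OO_X=\OO_X(-E)$ for an effective Cartier divisor $E$. Let $H$ be the pullback of the hyperplane class and put $L=(d+1)H-E$. From \eqref{seq:dist} we get a surjection
\[
\pi^*\bigl(\tp(-1)\bigr)\lra\OO_X(L).
\]
It shows that $\OO_X(L)$ is globally generated, and that the rank $3$ bundle $\pi^*(\Omega^1(1))\otimes\OO_X(L)$ has a nowhere vanishing section. The third Chern class of this bundle is therefore zero. Since $c(\pi^*(\Omega^1(1)))=1-H+H^2-H^3$, this reads
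\[
0=L^3-L^2H+LH^2-H^3=(L-H)L^2+(L-H)H^2 .
\]
Now $EH^2=0$ because $\dim Z\le1$. Hence $(L-H)H^2=d$ and $(L-H)L^2=-d<0$. As $\OO_X(L)$ is globally generated, $L-H=dH-E$ is not the class of an effective divisor. But a nonzero section of $\sI_Z(d)$ would give such a divisor.
\end{proof}

\begin{remark}
The proof works on $\PP^n$ for all $n\ge2$, the setting of the question in \cite{CJM}. There $\sum_i(-1)^iL^{n-i}H^i=0$. If $L-H$ were effective, pairing consecutive terms would show that this sum is at least $d$ for odd $n$, and at least $1$ for even $n$.
\end{remark}

Theorem \ref{thm:nosurface} contains item (4) of the Main Theorem. Together with Lemma \ref{lem:duality}, it gives the following.

\begin{corollary}\label{cor:regular}
If $\sD$ has degree $2$ and $F$ is $\mu$-semistable, then $H^1(F(-2))=0$ and $C$ is $3$-regular.\qed
\end{corollary}

\subsection{Distributions from 3-regular curves}

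We now prove a converse.

\begin{proposition}\label{prop:existence}
Let $C$ be a $3$-regular curve which is a local complete intersection. Then $C=\sing_1(\sD)$ for some distribution $\sD$ of degree $2$.
\end{proposition}

\begin{proof}
Put $V=H^0(\sI_C(3))$, and let $\Sigma$ be the vector space of forms $\omega=\sum A_i\,dx_i$ with $A_i\in V$ and $\sum x_iA_i=0$. We will show that the coefficients of a general $\omega\in\Sigma$ generate $\sI_C(3)$ outside a finite set. Such a form defines the required distribution.

Let $K$ be the kernel of the surjection $V\otimes\OO\to\sI_C(3)$. Then $H^1(K)=0$, $H^2(K(-1))=H^1(\sI_C(2))=0$ and $H^3(K(-2))=H^2(\sI_C(1))=0$. So $K$ is $1$-regular, and $K(1)$ is generated by $H^0(K(1))=\Sigma$. We get a presentation
\begin{equation}\label{seq:presentation}
\Sigma\otimes\OO(-1)\lra V\otimes\OO\lra\sI_C(3)\lra0 .
\end{equation}

Let $\PP(V)$ be the space of nonzero functionals $y$ on $V$, up to scalars, and consider $X=\operatorname{Proj}\operatorname{Sym}(\sI_C(3))\subset\pt\times\PP(V)$. Its points are the pairs $(p,y)$ such that $y$ factors through the fibre of $\sI_C(3)$ at $p$. Let $\varphi\colon X\to\PP(V)$ be the projection. By \eqref{seq:presentation}, the fibre $\varphi^{-1}(y)$ is the linear subspace of $\pt$ cut out by the linear forms
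\[
\omega_y=\sum y(A_i)\,x_i,\qquad\omega\in\Sigma .
\]
Consequently, if $\dim\varphi^{-1}(y)=k$, then the condition $\omega_y=0$ has codimension $3-k$ in $\Sigma$.

Since $C$ is a local complete intersection, $X$ is the blow-up of $\pt$ along $C$, and so is an irreducible threefold. The normal bundle $N_C$ has degree $4e+2g-2$ by adjunction. The degree formula for a linear system with base scheme $C$ \cite[Proposition 4.4]{Fu} and Lemma \ref{lem:regular} give
\[
c_1(\varphi^*\OO_{\PP(V)}(1))^3=27-9e+\deg N_C=1+(6-e)+2s>0 .
\]
Thus $\varphi$ is generically finite onto its image. The locus $B_k\subset\varphi(X)$ over which the fibres have dimension $k$ therefore satisfies $\dim B_0=3$ and $\dim B_k\le2-k$ for $k\ge1$.

It follows that $\{(\omega,y)\in\Sigma\times B_k\mid\omega_y=0\}$ has dimension $\dim\Sigma$ for $k=0$, and smaller dimension for $k\ge1$. Hence, for general $\omega$, only finitely many $(p,y)\in X$ satisfy $y(A_0)=\dots=y(A_3)=0$. Outside the corresponding points $p$, the $A_i$ span the fibres of $\sI_C(3)$, and we conclude by Nakayama's lemma.
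\end{proof}

\section{Distributions with \texorpdfstring{$h^0(T_\sD)\neq0$}{h0 nonzero}}\label{sect:stab}

The two propositions below prove item (1) of the Main Theorem. The first is a case of \cite[Lemma 4.3]{CCJ}. The second starts as in \cite[Theorem 5]{GJM}, but a plane section replaces the classification of linear vector fields.

\begin{proposition}\label{prop:unstable}
If $F$ is not $\mu$-semistable, then $F\simeq\OO(1)\oplus\OO(-1)$.
\end{proposition}

\begin{proof}
A nonzero section of $F(-1)$ is a constant vector field killed by $\omega$, which we may take to be $\partial/\partial x_0$. Then $A_0=0$ and $x_1A_1+x_2A_2+x_3A_3=0$. By exactness of the Koszul complex, $(A_1,A_2,A_3)$ is a cross product $(x_1,x_2,x_3)\times(q_1,q_2,q_3)$ with quadrics $q_i$. The fields $\partial/\partial x_0$ and $\sum q_i\,\partial/\partial x_i$ are killed by $\omega$ and are independent wherever $\omega\ne0$. So they define a map $\OO(1)\oplus\OO(-1)\to F$ which is an isomorphism outside $Z$. Both sheaves are reflexive, so it is an isomorphism.
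\end{proof}

\begin{proposition}\label{prop:strict}
If $F$ is $\mu$-semistable and $H^0(F)\ne0$, then $F\simeq\OO\oplus\OO$, or $(c_2,c_3)=(1,2)$ or $(2,4)$.
\end{proposition}

\begin{proof}
Take a nonzero section of $F$, with zero scheme $Y$ as in \eqref{seq:serre}. Its image in $H^0(\tp)$ is a linear vector field $v$, whose zero scheme $W$ is cut out by the quadrics $x_iv(x_j)-x_jv(x_i)$. The scheme $W$ contains $Y$ and agrees with it outside $Z$, so $\dim W\le1$.

Let $H=\{h=0\}$ be a general plane. As $v$ is not radial, the linear forms $h$ and $v(h)$ are independent. The equations $x_iv(h)-hv(x_i)$ show that the finite scheme $W\cap H$ lies on the line $h=v(h)=0$. Being cut out by quadrics, it has length at most $2$. So $W$ contains no curve of degree greater than $2$, and $c_2=\deg Y\le2$.

If $Y$ is empty, then \eqref{seq:serre} splits. If $Y$ is a line, then $(c_2,c_3)=(1,2)$. Suppose that $\deg Y=2$. If $Y$ had genus at most $-2$, then by \eqref{eq:double} the scheme $W$ would contain the curve of degree $3$ defined by $\sI_\ell^2$. Thus $\chi(\OO_Y)\le2$ and $c_3\ge4$. On the other hand, $C$ is a $3$-regular quartic. It is cut out by cubics, so it is not planar, and Lemma \ref{lem:regular} and \eqref{eq:chern} give $c_3=2s\le4$.
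\end{proof}

\section{Distributions with given Chern classes}\label{sect:table}

Here we prove item (2) of the Main Theorem.

\subsection{Chern classes and spectra}

By Proposition \ref{prop:unstable}, a sheaf $F$ which is not $\mu$-semistable belongs to the last row of Table \ref{table}. All the other rows are obtained together.

\begin{proposition}\label{prop:table}
If $F$ is $\mu$-semistable, then it is described by one of the first sixteen rows of Table \ref{table}.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:regular}, Lemma \ref{lem:regular} and \eqref{eq:chern}, the curve $C$ is $3$-regular and
\[
(c_2,c_3)=(6-e,\,2s).
\]
We apply \eqref{eq:spectrum}. Since $h^1(F(-2))=0$, the spectrum has no positive entry. By Lemma \ref{lem:duality}(1) with $j=-1$, it has no entry below $-3$. If $m_i$ is the multiplicity of $-i$, the cases $j=0,1,2$ give
\begin{equation}\label{eq:mult}
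m_3=h^0(\sI_C),\qquad m_2+2m_3=h^0(\sI_C(1)),\qquad m_1+2m_2+3m_3=s .
\end{equation}

If $C$ is planar, then $e\le3$, because $C$ is cut out by cubics. For $e=0,1,2,3$, the right-hand sides of \eqref{eq:mult} are $(1,4,10)$, $(0,2,7)$, $(0,1,5)$ and $(0,1,4)$. These give the rows $(6,20)$, $(5,14)$, $(4,10)$ and $(3,8)$.

If $C$ is not planar, then $e\ge2$. By \eqref{eq:mult}, the spectrum consists of $s$ entries $-1$ and $c_2-s$ entries $0$. Thus
\[
0\le s\le c_2\le4,\qquad\text{and }s\ge3\text{ if }c_2=4,
\]
the last because a curve of degree $2$ lies on at least three independent quadrics (Section \ref{subsect:curves}). The twelve solutions are the remaining twelve rows.

Finally, if $c_2=0$, then $\chi(F)=2$ and $h^2(F)=h^0(\sI_C)=0$. Hence $H^0(F)\ne0$, and $F\simeq\OO\oplus\OO$ by Proposition \ref{prop:strict}.
\end{proof}

\subsection{Existence}

By Proposition \ref{prop:existence} and \eqref{eq:chern}, the next lemma shows that the fifteen nonsplit rows occur.

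\begin{lemma}\label{lem:models}
For each nonsplit row of Table \ref{table} there is a $3$-regular local complete intersection curve of the kind named in the last column, whose connected components are smooth or are double lines of genus $-2$.
\end{lemma}

\begin{proof}
A curve of type $(a,b)$ on a smooth quadric $Q$ is $3$-regular if $a\le2$ and $b\le3$, since then $H^1(\OO_Q(2-a,2-b))=H^2(\OO_Q(1-a,1-b))=0$. Smooth curves of the types with $a\le b$ provide nine rows: zero, one, two or three skew lines $(a=0)$; the conic, twisted cubic and rational quartic $(a=1)$; the elliptic quartic and the quintic of genus $2$ $(a=2)$.

The six other curves clearly have $H^1(\OO_C(1))=0$. So they are $3$-regular as soon as $s=9-2e+g$, which we now check.
\begin{itemize}
\item A quadric through a plane cubic, or through a conic and a disjoint line, contains the plane of the cubic or conic. So $s=4$ and $s=2$, respectively.
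\item By \eqref{eq:double}, the quadrics through a double line of genus $-2$ are the pairs of planes through its support. So $s=3$, and $s=0$ after adding a disjoint line.
\item A quadric through an elliptic quintic, or through a twisted cubic and a disjoint line, would be irreducible. It cannot be smooth, since $(a+b,(a-1)(b-1))$ is never $(5,1)$ or $(4,-1)$. It cannot be a cone, since on a cone a smooth connected curve of degree $2a+1$ passes through the vertex and has genus $a^2-a$ \cite[V, Exercise 2.9]{H1}. So $s=0$.\qedhere
\end{itemize}
\end{proof}

The split rows also occur. The form $x_0x_1x_2x_3\sum\lambda_i\,dx_i/x_i$ with $\lambda=(1,1,1,-3)$ vanishes on the six reduced edges of the coordinate tetrahedron, so it has $c_2=0$. The linear pullback of a degree $2$ foliation on $\PP^2$ is tangent to a constant vector field, so it has $F\simeq\OO(1)\oplus\OO(-1)$.

\begin{remark}
Both exceptions in item (1) are needed, as observed in \cite{GJM}. In the row $(1,2)$ we have $\chi(F)=1$ and $h^2(F)=0$, so $H^0(F)\ne0$. For the row $(2,4)$, take general quadrics $q_1,q_2$. The form
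\[
q_1(x_0\,dx_1-x_1\,dx_0)+q_2(x_2\,dx_3-x_3\,dx_2)
\]
has $C=\{q_1=q_2=0\}$ and kills the vector field $x_0\,\partial/\partial x_0+x_1\,\partial/\partial x_1$.
\end{remark}

\section{The singular curves in the Hilbert scheme}\label{sect:hilb}

It remains to prove item (3). The $3$-regular curves of degree $e$ and genus $g$ form an open subset $\calh_{e,g}$ of the Hilbert scheme. We show that it is irreducible by the standard method of parametrizing Beilinson resolutions, as in \cite{DES}. One term of the resolution has to be controlled first.

\begin{lemma}\label{lem:negative}
Let $C$ be a $3$-regular curve with $n=h^0(\OO_C(-1))>0$. Then $(e,g)=(2,-2)$ or $(3,-3)$, and $n=1$. Moreover, the annihilator of a nonzero section of $\OO_C(-1)$ is the ideal of a line.
\end{lemma}

\begin{proof}
For a nonzero subspace $\Xi\subset H^0(\OO_C(-1))$, let $\caln$ be the image of $\Xi\otimes\OO_C(1)\to\OO_C$. This ideal is nilpotent, since sections of $\OO_C(-1)$ vanish on $C_{\rm red}$. Let $Y$ be the curve defined by the annihilator of $\caln$. Let $C'$ be the curve obtained by removing the embedded points from the subscheme defined by $\caln$. Both are nonempty, and $\sI_Y\sI_{C'}\subset\sI_C$ because $C$ has no embedded points. Put $t=h^0(\sI_{C'}(1))\le2$. Every section of $\caln(2)$ lifts to a quadric, as $H^1(\sI_C(2))=0$. So Lemma \ref{lem:regular} gives
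\begin{equation}\label{eq:count}
s+h^0(\caln(2))\le h^0(\sI_{C'}(2))\le t+6-\deg C'\le7 .
\end{equation}

First take $\dim\Xi=1$, so that $\caln\simeq\OO_Y(1)$, and suppose that $\deg Y\ge2$. Restriction to a general plane shows that $h^0(\OO_Y(j))\ge h^0(\OO_Y(j-1))+2$ for $j\ge1$. Hence $h^0(\caln(2))\ge h^0(\OO_Y(1))+4\ge7$. By \eqref{eq:count}, equality holds throughout. So $Y$ and $C'$ are planar while $s=0$, contradicting $\sI_Y\sI_{C'}\subset\sI_C$. Thus the annihilator of each nonzero section is the ideal of a line. Considering the sum of two sections, we see that it is the same line for all of them.

Now take $\Xi=H^0(\OO_C(-1))$. Then $\caln(-1)$ is a globally generated bundle of rank $r=e-\deg C'\ge1$ on the line $Y$, with $h^0(\caln(-1))=n$. So $h^0(\caln(2))=n+3r$, and \eqref{eq:count} yields
\[
s+e+n\le t+4 .
\]
If $t=0$, then $\deg C'\ge2$ and $e\ge3$, so $(e,n,s)=(3,1,0)$. If $t>0$, then $\sI_Y\sI_{C'}\subset\sI_C$ gives $s\ge t+1$, so $e+n\le3$. This forces $e=t=2$, $n=1$ and $s=3$. In both cases $g$ is given by Lemma \ref{lem:regular}.
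\end{proof}

We use Beilinson's theorem \cite{Be} in the form of \cite[Theorems 4.1 and 6.1]{EFS}. A coherent sheaf $\mathcal G$ on $\pt$ is the only cohomology, in degree $0$, of a complex whose term of degree $i$ is
\[
\bigoplus_{j=0}^3H^{i+j}(\mathcal G(-j))\otimes\Omega^j(j).
\]
The component $H^q(\mathcal G(-j))\otimes\Omega^j(j)\to H^q(\mathcal G(1-j))\otimes\Omega^{j-1}(j-1)$ of the differential is, up to sign, multiplication by linear forms, via $\Hom(\Omega^j(j),\Omega^{j-1}(j-1))=H^0(\OO(1))^*$.

\begin{proposition}\label{prop:irreducible}
If $\calh_{e,g}$ is nonempty, then it is irreducible.
\end{proposition}

\begin{proof}
A $3$-regular curve is planar if and only if $\chi(\sI_C(1))>0$, and plane curves of degree $e$ form an irreducible family. So we may assume that no member $C$ of $\calh_{e,g}$ is planar. For $\mathcal G=\sI_C(2)$, the Beilinson complex is then a resolution
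\begin{multline*}
0\lra\OO(-1)^{\oplus n}\stackrel{\alpha}{\lra}\OO(-1)^{\oplus n'}\oplus\Omega^2(2)^{\oplus k}\\
\lra\OO^{\oplus s}\oplus\Omega^1(1)^{\oplus m}\oplus\Omega^2(2)^{\oplus k'}\lra\sI_C(2)\lra0 .
\end{multline*}
Here $n,k,m$ are the values of $h^1(\sI_C(j))$ at $j=-1,0,1$, and $n',k'$ are the values of $h^2(\sI_C(j))$ at $j=-1,0$. In particular $n=h^0(\OO_C(-1))$. The numbers $s$, $m$, $k-k'$ and $n-n'=1-g-e$ are Euler characteristics up to sign, so they depend only on $(e,g)$.

We claim that there are bundles $\cala$ and $\calb$ such that every $C\in\calh_{e,g}$ has, after a projective transformation, a resolution
\[
0\lra\cala\lra\calb\lra\sI_C(2)\lra0 .
\]
If $(e,g)\ne(2,-2),(3,-3)$, then $n=0$ by Lemma \ref{lem:negative}. As $k$ is bounded on $\calh_{e,g}$, we can make $k$ and $k'$ independent of $C$ by adding copies of the identity of $\Omega^2(2)$. This proves the claim.

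In the two other cases $n-n'=1$, so Lemma \ref{lem:negative} gives $n=1$ and $n'=0$ for every $C$. From $h^1(\OO_C(-1))=n'=0$ we get $k'=h^1(\OO_C)=0$, so $k$ is constant. The map $\alpha$ is given by multiplication by a generator $\xi$ of $H^0(\OO_C(-1))$,
\[
H^0(\OO(1))\lra H^1(\sI_C)=H^0(\OO_C)/\mathbb C .
\]
This linear map has rank $2$, because the multiples of $\xi$ are nilpotent and its annihilator is the ideal of a line. Linear maps of rank $2$ form a single orbit of ${\rm GL}_4\times{\rm GL}_k$. So, up to a projective transformation, the cokernel $\cala$ of $\alpha$ does not depend on $C$. It is locally free since $C$ is Cohen--Macaulay, and the claim follows.

Let $U\subset\Hom(\cala,\calb)$ be the open set of maps whose degeneracy scheme has codimension at least $2$. By the Hilbert--Burch theorem, the cokernel of such a map is the ideal sheaf of its degeneracy scheme twisted by $\OO(2)$. These schemes have constant Hilbert polynomial, so they form a flat family over $U$. We obtain a morphism from the irreducible variety ${\rm PGL}_4\times U$ to the Hilbert scheme, whose image contains the open set $\calh_{e,g}$. Thus $\calh_{e,g}$ is the image of an open subset of ${\rm PGL}_4\times U$, and is irreducible.
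\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
Items (1), (2) and (4) were proved above. For item (3), suppose first that $F$ does not split. Then $C\in\calh_{e,g}$ by Proposition \ref{prop:unstable} and Corollary \ref{cor:regular}. By Proposition \ref{prop:irreducible}, the closure of $\calh_{e,g}$ is the only component of the Hilbert scheme through $C$, and it contains the curve provided by Lemma \ref{lem:models}. A small deformation of that curve is a disjoint union of deformations of its connected components. Each keeps its degree and genus, the smooth ones stay smooth, and a curve of degree $2$ and genus $-2$ is always a double line. So the general member of $\calh_{e,g}$ is as described in Table \ref{table}.

If $F$ splits, then \eqref{seq:dist} is a locally free resolution of $\sI_Z(4)$ of length one, so $Z=C$. It also gives $H^1(\sI_C(j))=0$ for all $j$, so $C$ is ACM. By \eqref{eq:chern}, $(e,g)=(6,3)$ or $(7,5)$. Since ACM curves form a smooth open subset of the Hilbert scheme of $\pt$ \cite{El}, the curve $C$ lies in a unique component, whose general member is ACM.
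\end{proof}

\end{document}
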